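# The Calegari–Dunfield tower of rational homology spheres, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Dunfield constructed a tower of arithmetic hyperbolic 3-manifolds with injectivity radius tending to infinity. Assuming two conjectures in number theory, they proved that all of them are rational homology spheres. Boston and Ellenberg removed the conjectures, using $p$-adic analytic groups and computer calculations. We give an unconditional proof, for the same tower, that uses neither. It consists of one descent argument, a few quaternion identities, and an induction on the lower central series.

## 1. Introduction

Put $\theta=\sqrt{-2}$, $K=\mathbb Q(\theta)$ and $\pi=1-\theta$. Let $D$ be the quaternion division algebra over $K$ ramified exactly at the two primes $1\pm\theta$ above $3$. Let $B$ be a maximal order of $D$, and $\mathfrak m$ its maximal two-sided ideal above $\pi$. Define
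$$\Gamma_0=B^\times,\qquad \Gamma_n=B^\times\cap(1+\mathfrak m^n),\qquad M_n=\Gamma_n\backslash\mathbb H^3,$$
where $B^\times$ acts through $\mathrm{PGL}_2(\mathbb C)$.

**Theorem.**

1. $H^1(M_n;\mathbb Q)=0$ for every $n\ge0$.
2. For $n\ge2$, $M_n$ is a closed orientable hyperbolic 3-manifold, and $2\cosh(\operatorname{injrad}M_n)\ge 3^{n/2}-2$.
3. All the covers $M_n\to M_m$, $n\ge m$, are regular. For $n\ge1$, the group of $M_{n+1}\to M_n$ is $(\mathbb Z/3)^2$ if $n$ is odd and $\mathbb Z/3$ if $n$ is even.

Thus $M_2\leftarrow M_3\leftarrow\cdots$ is an explicit tower of hyperbolic rational homology spheres whose injectivity radii tend to infinity. This is the full conclusion of the main theorem of [CD], in both its topological and its arithmetic form. It answers a question of Cooper in the negative.

### Previous proofs

Calegari and Dunfield [CD] constructed the tower and established its geometric properties. They proved (1) assuming the Generalized Riemann Hypothesis and a Langlands-type conjecture for $\mathrm{GL}_2$ over $K$.

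Boston and Ellenberg [BE] proved (1) unconditionally, and theirs is the simplest proof I know of. Their note is short, but it rests on four substantial inputs:

- A presentation of $\Gamma_0/\{\pm1\}$. This was found in [CD, §2] by computer searches, and confirmed with a computed Dirichlet domain and the volume formula.
- Magma calculations of presentations of $\Gamma_1$ and $\Gamma_2$, the second too long to print, and then of the largest exponent-3 quotient of $\Gamma_2$.
- The structure and dimension theory of powerful and uniform pro-$p$ groups [DDMS].
- Strong approximation.

The variants in [CD, §6] also use powerful groups and a machine check. The most elementary of them requires $p\ge5$, so it does not cover this tower.

### What is new

The proof below uses none of these four inputs, and every calculation in it is written out. It has two new steps.

First, five explicit units generate $B^\times$, and a few identities among them show that abelian 3-group quotients of $\Gamma_1$ have order at most $9$. No presentation is needed.

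Second, this abelian information already determines all finite 3-group quotients of $\Gamma_1$. The reason is a fact of linear algebra: a bilinear map $\beta$ on $\mathbb F_3^2$ with $\beta(a,a)=0$ in three different directions $a$ is alternating. Commuting elements of $\Gamma_1$ supply the three directions.

The idea of studying 3-group quotients is due to Boston and Ellenberg, whose closing remark states a version of Proposition 5. Lemma 1 is an instance of the classical Dirichlet domain method; compare [CJLR]. The commutator calculation in Lemma 2 is classical over local fields [R].

## 2. Five units

We use the model $D=K\langle i,j\rangle$ with $i^2=-1$, $j^2=-3$ and $ij=-ji$. A bar denotes quaternion conjugation, and $\operatorname{tr}$ and $\operatorname{nr}$ are the reduced trace and norm. Put
$$\omega=\tfrac12(-1+j),\qquad O=\mathbb Z[\omega]\oplus\mathbb Z[\omega]i,\qquad B=O\oplus\theta O .$$
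The order $B$ has reduced discriminant $3$, so it is maximal. Since $K$ is imaginary quadratic of class number one, all maximal orders of $D$ are conjugate [MR, §6.7]. These facts serve only to identify our $B$ with the one in the theorem. The units of $B$ are its elements of norm $\pm1$.

Consider
$$\omega,\qquad i,\qquad k=i(\theta+j),\qquad u=\theta+i,\qquad v=\theta+k .$$
We have $\omega^3=1$ and $i^2=k^2=-1$. Both $i$ and $k$ anticommute with $j$, so they conjugate $\omega$ to $\omega^{-1}$. Both $u$ and $v$ have norm $-1$. So all five elements are units. They satisfy
$$iu=ui,\qquad kv=vk,\qquad (\omega u)^4=(\omega v)^4=-1,\qquad \omega u\omega v\omega=v\omega^{-1}u. \tag{2.1}$$

The first two identities are obvious. Each of $\omega u$ and $\omega v$ has trace $-\theta$ and norm $-1$, so satisfies $X^2-1=-\theta X$. Squaring gives $X^4=-1$. For the last identity, expand:
$$\begin{aligned}
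\omega u\omega v\omega&=-2+\theta(\omega^{-1}i+\omega k)+\omega ik,\\
v\omega^{-1}u&=-2\omega^{-1}+\theta(\omega^{-1}i+\omega k)+\omega ki .
\end{aligned}$$
These agree because $ik-ki=-2j$ and $\omega j=\omega^{-1}-1$.

**Lemma 1.** *The group $\Gamma_0$ is generated by $\omega,i,k,u,v$. It acts discretely and cocompactly on $\mathbb H^3$.*

*Proof.* Let $G$ be the subgroup generated by the five units. It is normalized by $j$, which conjugates them to $\omega,-i,-k,-u^{-1},-v^{-1}$.

*Coordinates.* The algebra $O\otimes\mathbb R$ is Hamilton's quaternions, with the usual inner product. Its standard matrix representation makes $B$ a lattice in $M_2(\mathbb C)$. The conjugate transpose is $(x+\theta y)^*=\bar x-\theta\bar y$ for $x,y\in O\otimes\mathbb R$.

View $\mathbb H^3$ as the positive definite Hermitian matrices of determinant $1$, with $g\in\Gamma_0$ acting by $g\cdot p=gpg^*$. Its points are
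$$p=t+2\theta z,\qquad t>0,\quad z\text{ a pure quaternion},\quad t^2=1+8|z|^2 .$$
Call $t=\frac12\operatorname{tr}p$ the *height* of $p$. For fixed $p$, the height of $g\cdot p$ is a positive definite quadratic form in $g$. Hence the action is discrete, and every $G$-orbit has a point of least height.

For a unit $s=x+\theta y$, the equation $\operatorname{nr}s=\pm1$ forces $\operatorname{tr}(y\bar x)=0$. Therefore
$$ss^*=t_s+2\theta z_s,\qquad t_s=|x|^2+2|y|^2,\qquad z_s=y\bar x\in\mathbb Zj\oplus\mathbb Z[\omega]i. \tag{2.2}$$
The height of $s^{-1}\cdot p$ is $\frac12\operatorname{tr}\big((ss^*)^{-1}p\big)=t_st-8\langle z_s,z\rangle$. So a point $p$ of least height in its $G$-orbit satisfies
$$8\langle z_s,z\rangle\le(t_s-1)t\qquad\text{for all }s\in G. \tag{2.3}$$

*Such a point has height at most $5$.* Write $z=\pm cj+w$ with $c\ge0$ and $w\perp j$, and put $r=|w|$. Then
$$t^2-1=24c^2+8r^2 .$$
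Conjugation by $\omega$ and $j$ generates the rotations through multiples of $60^\circ$ about the $j$-axis, and conjugation by $i$ reverses that axis. These conjugations preserve $G$ and $t_s$. Using them, we can give the $j$-component of $z_s$ the same sign as that of $z$, and bring its perpendicular component within $30^\circ$ of $w$. Applying (2.3) to such conjugates of $u,k,v$ gives three inequalities:

| $s$ | $t_s$ | $z_s$ | lower bound for $\langle z_s,z\rangle$ after conjugation | inequality |
|---|---|---|---|---|
| $u=i+\theta$ | $3$ | $-i$ | $\frac{\sqrt3}{2}r$ | $12r^2\le t^2$ |
| $k=ij+\theta i$ | $5$ | $j$ | $3c$ | $6c\le t$ |
| $v=ij+\theta(1+i)$ | $7$ | $j-ij$ | $3c+\frac32r$ | $2r\le t-4c$ |

If $c\le t/10$, the first inequality gives
$$t^2-1\le\left(\tfrac6{25}+\tfrac23\right)t^2<\tfrac{24}{25}t^2 .$$
Otherwise $c\in[t/10,t/6]$ by the second, and the third gives $t^2-1\le24c^2+2(t-4c)^2$. This convex function of $c$ takes the values $\frac{24}{25}t^2$ and $\frac89t^2$ at the endpoints. In both cases $t^2-1\le\frac{24}{25}t^2$, so $t\le5$. This proves cocompactness.

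*Generation.* Given $g\in\Gamma_0$, choose $s\in Gg$ so that $p=s\cdot1$ has least height. By (2.2), $c$ and $r^2$ are integers. From $6c\le t\le5$ we get $c=0$. Then $12r^2\le t^2=1+8r^2$ gives $r=0$. Hence $|x|^2+2|y|^2=t=1$. So $y=0$, and $s$ has the form $\pm\omega^a$ or $\pm\omega^ai$. Thus $s\in G$, and $g\in G$. ∎

In particular every $\Gamma_n$, having finite index in $\Gamma_0$, is finitely generated.

## 3. The congruence filtration

Completion at $\pi$ embeds $\mathbb Z[\theta]$ in the 3-adic integers $\mathbb Z_3$, with $\theta\equiv1\pmod3$ and hence $\theta\equiv4\pmod 9$. It embeds $B$ in
$$B_\pi=\mathbb Z_3[i]\oplus\mathbb Z_3[i]j,\qquad\text{with}\quad \mathfrak m^n=B\cap j^nB_\pi .$$
The residue field is $B_\pi/jB_\pi=\mathbb F_3[i]=\mathbb F_9$. Conjugation by $j$ induces its nontrivial automorphism $a\mapsto\bar a$.

Each $\Gamma_n$ is normal in $\Gamma_0$. The reduction map $\Gamma_0\to\mathbb F_9^\times$ has kernel $\Gamma_1$, and sends
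$$\omega\mapsto1,\qquad i,k\mapsto i,\qquad u,v\mapsto1+i .$$
Since $1+i$ generates $\mathbb F_9^\times$ and has square $-i$,
$$\Gamma_0=\langle u\rangle\Gamma_1\qquad\text{and}\qquad \omega,\ iu^2,\ kv^2,\ uv^{-1}\in\Gamma_1. \tag{3.1}$$
Elements of $\Gamma_1$ have norm $1$, because their norm is $\pm1$ and is congruent to $1$ modulo $3$.

For $n\ge1$, define the *leading coefficient*
$$\ell_n:\Gamma_n\to\mathbb F_9,\qquad \ell_n(1+aj^n)=a \bmod j .$$
It is a homomorphism to the additive group, with kernel $\Gamma_{n+1}$. For odd $n$, conjugation by $u$ multiplies $\ell_n$ by $(1+i)/(1-i)=i$. Put
$$V_n=\mathbb F_9\ \ (n\text{ odd}),\qquad V_n=\mathbb F_3\,i\ \ (n\text{ even}).$$

**Lemma 2.** *Let $m,n\ge1$. The map $\ell_n$ induces an isomorphism $\Gamma_n/\Gamma_{n+1}\cong V_n$. If $m$ is odd, then $\Gamma_{m+n}=[\Gamma_m,\Gamma_n]\,\Gamma_{m+n+1}$.*

*Proof.* Suppose $n$ is even and $1+aj^n\in\Gamma_n$. Taking norms gives $1=1+(-3)^{n/2}\operatorname{tr}a+3^n\operatorname{nr}a$, so $\operatorname{tr}a\equiv0\pmod3$. Thus $\ell_n$ takes values in $V_n$ for every $n$.

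Let $m$ be odd, and let $g\in\Gamma_m$ and $h\in\Gamma_n$ have leading coefficients $a$ and $b$. From $[g,h]-1=(gh-hg)g^{-1}h^{-1}$ we see that $[g,h]\in\Gamma_{m+n}$ and
$$\ell_{m+n}([g,h])=\begin{cases}a\bar b-b\bar a,& n\text{ odd},\\ a\bar b-ba=ab,& n\text{ even}.\end{cases}$$
In either case this formula maps $V_m\times V_n$ onto $V_{m+n}$.

Now $\omega=1+\frac12(1+j)j$, so $\ell_1(\omega)=-1$ and $\ell_1(u\omega u^{-1})=-i$. Hence $\ell_1$ maps onto $V_1$. By induction, using the formula with $m=1$, every $\ell_n$ maps onto $V_n$. The formula then gives the last assertion. ∎

**Lemma 3.** *For every odd $n$ and each $a\in\{1,\,i,\,1+i\}$, there are commuting elements $g\in\Gamma_1$ and $h\in\Gamma_n$ with $\ell_1(g)=\ell_n(h)=a$.*

*Proof.* For $n=1$ take $g=h$. Now let $n=3$.

- For $a=1$, take $g=\omega^{-1}$ and $h=\omega(\theta+j)$. These units commute, and modulo $9=j^4$ we have
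$$h\equiv\tfrac12(-1+j)(4+j)=\tfrac12(-7+3j)\equiv1-3j=1+j^3 .$$
- For $a=i$, conjugate this pair by $u$.
- For $a=1+i$, take any $g=1+x$ with $\ell_1(g)=a$, and put $h=g^3=1+3x+3x^2+x^3$. Since $3=-j^2$ and $a\bar a=2$, we get $h\in\Gamma_3$ and $\ell_3(h)=-a+a\bar aa=a$.

Finally, if $n\ge3$ and $h=1+x\in\Gamma_n$, then $h^3\equiv1+3x\pmod{j^{n+3}}$. So $h^{-3}\in\Gamma_{n+2}$ and $\ell_{n+2}(h^{-3})=\ell_n(h)$. Replacing $h$ by $h^{-3}$ takes us from $n$ to $n+2$. ∎

## 4. The 3-group quotients of $\Gamma_1$

For a group $\Gamma$, write $\Gamma^q$ for the subgroup generated by $q$-th powers.

**Lemma 4.** *Every finite abelian 3-group quotient of $\Gamma_1$ has order at most $9$.*

*Proof.* Fix $e\ge1$, and put $U=[\Gamma_1,\Gamma_1]\Gamma_1^{3^e}$ and $A=\Gamma_1/U$. It suffices to show that $A$ equals its subgroup $A_0$ generated by $\omega$ and $u\omega u^{-1}$, which has order at most $9$.

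By (3.1), $u^2$ acts on $A$ as $i^{-1}$ does, so it inverts $\omega$. Hence $u$ normalizes $A_0$, and $A_0$ is normal in $\Gamma_0/U$. Let $E$ be the quotient.

In $E$ we have $\omega=1$, so (2.1) gives $u^8=v^8=1$ and $uv=vu$. Each of
$$iu^2,\qquad kv^2,\qquad uv^{-1}$$
is therefore a product of two commuting elements of order dividing $8$. By (3.1), each also lies in the 3-group $A/A_0$. So all three are trivial in $E$. Lemma 1 now shows that $E$ is generated by $u$. Its order divides $8$, so $A=A_0$. ∎

**Proposition 5.** *Every normal subgroup $N$ of 3-power index in $\Gamma_1$ contains some $\Gamma_m$.*

*Proof.* Let $\gamma_1=\Gamma_1$, $\gamma_{n+1}=[\Gamma_1,\gamma_n]$ be the lower central series. By Lemma 2, $\gamma_n\subseteq\Gamma_n$. Finite 3-groups are nilpotent, so $\gamma_m\subseteq N$ for some $m\ge2$. Replacing $N$ by $N\cap\Gamma_m$, we may assume $N\subseteq\Gamma_m$.

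Put $C_n=\gamma_nN$. Then $C_n\subseteq\Gamma_n$ for $n\le m$, and $C_m=N$. It suffices to prove that $C_n=\Gamma_n$ for all $n\le m$.

This is clear for $n=1$. For $n=2$ it follows from Lemma 4, since $[\Gamma_1:\Gamma_2]=9$. Suppose it holds up to $n+1$, where $1\le n\le m-2$. As in any lower central series, commutators induce a bilinear map
$$\beta:C_1/C_2\times C_n/C_{n+1}\longrightarrow C_{n+1}/C_{n+2}$$
whose values generate the target. By the inductive hypothesis, its domain is $V_1\times V_n$.

If $n$ is even, the target is generated by $\beta(1,i)$ and $\beta(i,i)$, so its order is at most $9$.

If $n$ is odd, Lemma 3 gives
$$\beta(1,1)=\beta(i,i)=\beta(1+i,1+i)=0 .$$
Hence $\beta(i,1)=-\beta(1,i)$. The target is generated by $\beta(1,i)$, so its order is at most $3$.

In both cases
$$[\Gamma_{n+1}:C_{n+2}]\le|V_{n+1}|=[\Gamma_{n+1}:\Gamma_{n+2}].$$
Since $C_{n+2}\subseteq\Gamma_{n+2}$, these two subgroups are equal. ∎

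## 5. Proof of the theorem

**(1)** We have $H^1(M_n;\mathbb Q)=\operatorname{Hom}(\Gamma_n,\mathbb Q)$, and $\Gamma_n$ is finitely generated. So we must show that every homomorphism $f:\Gamma_n\to\mathbb Z$ is zero. Such a homomorphism is zero if it vanishes on a subgroup of finite index. We may therefore assume that $n$ is odd.

For $e\ge1$, the group $N=[\Gamma_n,\Gamma_n]\Gamma_n^{3^e}$ is normal of 3-power index in $\Gamma_1$. By Proposition 5 it contains $\Gamma_m$ for all large $m$. For every $m\ge2n$, Lemma 2 gives
$$\Gamma_m=[\Gamma_n,\Gamma_{m-n}]\,\Gamma_{m+1}\subseteq N\,\Gamma_{m+1}.$$
By downward induction, $\Gamma_{2n}\subseteq N$. Thus $f(\Gamma_{2n})\subseteq3^e\mathbb Z$ for every $e$. So $f$ vanishes on $\Gamma_{2n}$, and $f=0$.

**(2)** Let $n\ge2$ and $1\ne g\in\Gamma_n$. Since $D$ is a division algebra,
$$2-\operatorname{tr}g=\operatorname{nr}(g-1)$$
is a nonzero element of $\pi^n\mathbb Z[\theta]$.

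If $g$ fixed a point of $\mathbb H^3$, its trace would lie in $[-2,2]$, so $2-\operatorname{tr}g\in\{1,2,3,4\}$. None of these is divisible by $\pi^2$. Hence $\Gamma_n$ acts freely, and by Lemma 1 the quotient $M_n$ is a closed orientable hyperbolic manifold.

The translation length $L$ of $g$ satisfies
$$2\cosh(L/2)\ge|\operatorname{tr}g|\ge|\pi|^n-2=3^{n/2}-2 .$$
The injectivity radius is half the least such $L$.

**(3)** Each $\Gamma_n$ is normal in $\Gamma_0$, so the covers are regular. The kernel $\{\pm1\}$ of the action meets $\Gamma_1$ trivially. So for $n\ge1$ the group of $M_{n+1}\to M_n$ is $\Gamma_n/\Gamma_{n+1}$, which is $V_n$ by Lemma 2. ∎
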